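\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}

\begin{document}

\title[Parabolic Hessenberg varieties with many Jordan blocks]{Parabolic Hessenberg varieties with many Jordan blocks and unions of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
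Nilpotent Hessenberg varieties in type $A$ are conjectured to have the Betti numbers of unions of Schubert varieties. Precup and Tymoczko proved this for parabolic Hessenberg varieties when the Jordan type has at most three rows or two columns. We prove it for every Jordan type, with any number $r$ of rows, provided that the parabolic has a block of size at least $2r-4$. We also prove it for all maximal parabolics and arbitrary Jordan type, and for all parabolics and hook Jordan type. The proof builds Bruhat ideals from ideals in a product of Young lattices. Finally, we show that a new construction is needed. The theorem of Precup and Tymoczko provides one union of Schubert varieties that serves all parabolics at once, and no such union exists when there are at least four rows and the first row is long.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the Betti numbers of two families of subvarieties of the variety $G/B$ of complete flags in $\C^n$, where $G=GL_n(\C)$.

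\begin{enumerate}
\item {\bf Parabolic Hessenberg varieties:} Let $X$ be a nilpotent matrix of Jordan type $\lambda$. A set $J$ of simple roots determines an algebra $\fp_J$ of block-upper-triangular matrices, and we put
\[
\B(X,\fp_J)=\{gB \mid g^{-1}Xg\in\fp_J\}.
\]
For $J=\emptyset$ this is the Springer fiber $\B^X$. Precup and Tymoczko showed that in general it is the preimage of the Steinberg variety $\pi_J(\B^X)$ under the projection $\pi_J:G/B\to G/P_J$, and they computed its Betti numbers \cite{PT2}.

\item {\bf Unions of Schubert varieties:} These correspond to lower order ideals in the Bruhat order on $S_n$, and their Betti numbers count the elements of the ideal by length. Bj\"orner and Ekedahl observed that the Betti numbers of a Schubert variety also count the monomials in some set closed under division \cite{BE}. Bolognini and Sentinelli make this explicit using Lehmer codes \cite{BS}. There is no converse: no union of Schubert varieties in a complete flag variety has Poincar\'e polynomial $1+t+t^2$.
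\end{enumerate}

A conjecture that grew out of work of Harada and Tymoczko \cite{HT} predicts that each nilpotent Hessenberg variety in type $A$ has the Betti numbers of a union of Schubert varieties; see \cite{PT1,PT2}. For regular nilpotent $X$ it follows from work of Mbirika and an observation of Reiner \cite{M,PT2}. When $X$ has rank one, the Hessenberg variety is itself a translate of a union of Schubert varieties \cite{AC}. The work closest to ours is that of Precup and Tymoczko, who proved the conjecture for Springer fibers \cite{PT1} and then for parabolic Hessenberg varieties \cite[Theorem 5.12]{PT2}. Both results assume that $\lambda$ has at most three rows or two columns. Our main theorem allows any number of rows and columns.

\begin{THM}\label{ThmA}
Let $X\in\mathfrak{gl}_n(\C)$ be nilpotent, with Jordan type $\lambda$ having $r$ rows. Let $\mu_1\geq\cdots\geq\mu_l$ be the block sizes of $\fp_J$, sorted into decreasing order. In each of the following cases there is a union of Schubert varieties in $GL_n(\C)/B$ with the same Betti numbers as $\B(X,\fp_J)$:
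\begin{enumerate}
\item $\mu_1\geq 2r-4$;
\item $\mu_1\geq r-1$ and at most two blocks have size less than $r-1$;
\item $\fp_J$ is a maximal parabolic, and $\lambda$ is arbitrary;
\item $\lambda$ is a hook, and $\fp_J$ is arbitrary.
\end{enumerate}
\end{THM}

The bound in (1) depends neither on $n$ nor on the lengths of the rows. For fixed $r$, it covers every $\lambda$ and all but an exponentially small proportion of the subsets $J$.

The theorem of Precup and Tymoczko has an additional feature. It produces a single union of Schubert varieties $Z$, depending only on $\lambda$, such that $\pi_J^{-1}\pi_J(Z)$ has the Betti numbers of $\B(X,\fp_J)$ for every $J$. Their particular choice of $Z$ is known to fail for $\lambda=(3,1,1,1)$ \cite[Section 4]{PT1}. Our second result shows that in general no other choice can replace it.

\begin{THM}\label{ThmB}
Suppose that $\lambda$ has at least four rows and $\lambda_1\geq 3n/4$. There is no union of Schubert varieties $Z\subseteq G/B$ such that $\pi_J^{-1}\pi_J(Z)$ and $\B(X,\fp_J)$ have the same Betti numbers for all $J$.
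\end{THM}

For a hook with at least four rows and a long first row, then, every parabolic has a suitable union of Schubert varieties, but these unions cannot all come from one $Z$.

We do not settle the full conjecture. Theorem~\ref{ThmA} leaves open most cases in which $r\geq4$, the partition is not a hook, and every block is smaller than $2r-4$. It does not treat Hessenberg spaces that are not parabolic.

Section~\ref{sec.prelim} fixes notation and restates the known formula for the Betti numbers in terms of Young lattices. Section~\ref{sec.construction} contains the construction of Bruhat ideals, which combines the Clements--Lindstr\"om theorem with a procedure that attaches one block at a time. Section~\ref{sec.large} deduces parts (1)--(3) of Theorem~\ref{ThmA}, and Section~\ref{sec.hook} proves part (4). Section~\ref{sec.uniform} proves Theorem~\ref{ThmB} and ends with a question.

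\section{Preliminaries}\label{sec.prelim}

We use the following notation throughout.
\begin{itemize}
\item $\PP(Z,t)=\sum_d \dim H^{2d}(Z;\mathbb Q)\,t^d$. All our varieties are paved by affines, so they have no odd cohomology.
\item $[i]=1+t+\cdots+t^{i-1}$ and $[i]!=[1][2]\cdots[i]$, with $[0]=0$ and $[0]!=1$. Inequalities between polynomials are coefficientwise.
\item $\N^N$ is ordered componentwise, $|c|$ is the sum of the entries of $c$, and $[0,K]=\{0,1,\ldots,K\}$.
\item An \textbf{ideal} of a poset is a lower order ideal, possibly empty. A \textbf{Bruhat ideal} is an ideal of $S_n$ in the Bruhat order.
\item For finite $M\subseteq\N^N$ we write $M(t)=\sum_{c\in M}t^{|c|}$. For $I\subseteq S_n$ we write $I(t)=\sum_{w\in I}t^{\ell(w)}$.
\item $L(p,\rho)=\{\kappa\in\N^p\mid \rho\geq\kappa_1\geq\cdots\geq\kappa_p\}$ is the Young lattice of a $p\times\rho$ rectangle.
\item For $\rho\leq n$, the subgroup $S_\rho\subseteq S_n$ permutes $1,\ldots,\rho$. A subset $I\subseteq S_n$ is \textbf{$\rho$-stable} if $IS_\rho=I$.
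\end{itemize}
The union of Schubert varieties indexed by a Bruhat ideal $I$ has Poincar\'e polynomial $I(t)$. We use standard facts from \cite[Chapter 2]{BB}: the subword property, the description of covers, the invariance of Bruhat order under inversion and under conjugation by the longest element $w_0$, and the fact that projection to minimal coset representatives preserves order.

\begin{defn}
The \textbf{code} of $w\in S_n$ is the vector $a(w)$ with entries
\[
a_j(w)=\#\{i<j\mid w(i)>w(j)\}.
\]
\end{defn}

The code is a bijection from $S_n$ to $\prod_{j=1}^n[0,j-1]$, and $|a(w)|=\ell(w)$. The permutation with code $a$ has the reduced word $w_{n-1}\cdots w_1$, where $w_{j-1}=s_{j-a_j}\cdots s_{j-2}s_{j-1}$. Hence $a(v)\leq a(w)$ implies $v\leq w$. The descent set $\Des(w)$ equals $\Asc(a(w))$, where $\Asc(a)=\{j\mid a_j<a_{j+1}\}$.

For $\kappa\in L(p,m)$ let $u_\kappa\in S_{m+p}$ be the permutation with code $(0^m,\kappa)$. The $u_\kappa$ are the minimal representatives of $S_{m+p}/(S_m\times S_p)$, and $u_\kappa\leq u_{\kappa'}$ if and only if $\kappa\leq\kappa'$. We have $u_\kappa(m+q)=m+q-\kappa_q$, so $u_\kappa$ fixes $1,\ldots,m-\kappa_1$.

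\begin{defn}\label{def.A}
Let $\lambda$ be a partition of $n$ with $r$ rows. For $1\leq i\leq r$, let $\lambda^{(i)}$ be obtained by subtracting one from $\lambda_i$ and sorting the parts. Define $A_\lambda\subseteq\N^n$ recursively, starting from the empty vector, by
\[
(a_1,\ldots,a_n)\in A_\lambda\quad\Longleftrightarrow\quad a_n<r\ \text{ and }\ (a_1,\ldots,a_{n-1})\in A_{\lambda^{(a_n+1)}}.
\]
For a composition $\mu=(\mu_1,\ldots,\mu_l)$ of $n$, divide $1,\ldots,n$ into consecutive blocks of sizes $\mu_1,\ldots,\mu_l$. Let $A_\lambda^\mu$ be the set of $a\in A_\lambda$ that weakly decrease on each block.
\end{defn}

The elements of $A_\lambda$ are the exponents of the Garsia--Procesi monomials. They are also the codes of the permutations called Schubert points in \cite{PT1,PT2}. Indeed, for a row-strict tableau of shape $\lambda$, the number $\ell_{q-1}$ of \cite[Lemma 4.2]{PT2} is one less than the position of the row containing $q$, once the entries larger than $q$ are erased and the rows are sorted by length. We need three known facts.

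\begin{prop}\label{prop.known}
Let $X$ be nilpotent of Jordan type $\lambda$, and let $\mu$ be the composition formed by the block sizes of $\fp_J$.
\begin{enumerate}
\item $A_\lambda$ is an ideal of $\N^n$.
\item $\PP(\pi_J(\B^X),t)=A_\lambda^\mu(t)$ and $\PP(\B(X,\fp_J),t)=[\mu_1]!\cdots[\mu_l]!\,A_\lambda^\mu(t)$.
\item These polynomials do not depend on the order of the parts of $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Proposition 4.2]{GP}. Part (2) combines Corollary 3.9, Theorem 3.11, Definition 5.2, and Propositions 5.4 and 5.6 of \cite{PT2}, none of which restricts $\lambda$. For (3), Borho and MacPherson identify the rational cohomology of $\pi_J(\B^X)$ with the invariants of $S_{\mu_1}\times\cdots\times S_{\mu_l}$ in the Springer representation on $H^*(\B^X;\mathbb Q)$ \cite{BM}. Reordering $\mu$ conjugates this subgroup.
\end{proof}

Each $a\in A_\lambda^\mu$ has $a_1=0$ and so vanishes on the first block. Its restriction to the $i$-th block lies in $L(\mu_i,r-1)$. Thus Proposition~\ref{prop.known}(1) has the following consequence.

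\begin{cor}\label{cor.young}
Omitting the first block identifies $A_\lambda^\mu$ with an ideal of $\prod_{i=2}^l L(\mu_i,r-1)$.
\end{cor}

We also record two elementary properties of $A_\lambda$.

\begin{lem}\label{lem.elementary}
Let $\lambda$ be a partition of $n$ with $r$ rows.
\begin{enumerate}
\item Each $a\in A_\lambda$ has at most $n-\lambda_1$ nonzero entries.
\item $A_\lambda$ contains every code $a$ with $|a|<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing from $\lambda$ to $\lambda^{(i)}$ lowers the number of boxes outside the first row by one if $i\geq2$, and does not raise it if $i=1$. This proves (1).

Part (2) is clear for $\lambda=(1^n)$, since $A_\lambda$ then consists of all codes. Otherwise we use induction on $n$. If $a_n=0$, then $\lambda^{(1)}$ still has $r$ rows. If $a_n>0$, then $\lambda^{(a_n+1)}$ has at least $r-1$ rows and $a_1+\cdots+a_{n-1}<r-1$.
\end{proof}

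The difficulty is that Bruhat order has more relations than the product of Young lattices.

\begin{example}\label{ex.failure}
Let $\lambda=(6,1,1,1)$ and $\mu=(4,4,1)$. The permutation $w=1237\,4589\,6$ has code $(0,0,0,0,1,1,0,0,3)\in A^\mu_\lambda$. It covers the minimal coset representative $v=1237\,4569\,8$, whose code $(0,0,0,0,1,1,1,0,1)$ is not in $A_\lambda$ by Lemma~\ref{lem.elementary}. So the union of Schubert varieties used in \cite[Theorem 5.12]{PT2} has too many cells. This pair $(\lambda,\mu)$ is covered by Theorem~\ref{ThmA}(1).
\end{example}

\section{Ideals in products of Young lattices give Bruhat ideals}\label{sec.construction}

This section is independent of Hessenberg varieties. We first give one construction suited to small blocks and another suited to large blocks. Theorem~\ref{thm.construction} then combines them.

\subsection{Compression}

For $c\neq c'$ in $[0,K]^N$, write $c\prec c'$ if $c_q<c'_q$ at the last index $q$ where they differ. For $M\subseteq[0,K]^N$, let $M^*$ be obtained by replacing, for each $d$, the elements of $M$ of degree $d$ by equally many $\prec$-first elements of $[0,K]^N$ of degree $d$. Then $M^*(t)=M(t)$, and
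\begin{equation}\label{eq.nested}
M_1(t)\leq M_2(t)\quad\Longrightarrow\quad M_1^*\subseteq M_2^*.
\end{equation}

\begin{thm}[Clements--Lindstr\"om \cite{CL}]\label{thm.CL}
If $M$ is an ideal of $[0,K]^N$, then so is $M^*$.
\end{thm}

The next proposition shows that the passage from Bruhat ideals to sets of monomials can be reversed at the cost of a factor $[K]!$.

\begin{prop}\label{prop.compress}
Let $K\geq1$ and let $M$ be an ideal of $[0,K]^N$. Then
\[
I_M=\{w\in S_{K+N}\mid (a_{K+1}(w),\ldots,a_{K+N}(w))\in M^*\}
\]
is a $K$-stable Bruhat ideal with $I_M(t)=[K]!\,M(t)$. If $M\subseteq M'$, then $I_M\subseteq I_{M'}$.
\end{prop}

\begin{proof}
Write $c(w)$ for the last $N$ entries of $a(w)$. Every element of $[0,K]^N$ occurs as $c(w)$, and the permutations with a given $c(w)$ form one coset $wS_K$. This gives stability and the formula for $I_M(t)$. The last claim follows from \eqref{eq.nested}.

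Suppose that $w\in I_M$ covers $v$. Then $v$ is obtained by exchanging entries $w(i)>w(j)$ with $i<j$, and no entry in a position between $i$ and $j$ has a value between $w(j)$ and $w(i)$. Put $k=\#\{q<i\mid w(j)<w(q)<w(i)\}$. The codes of $v$ and $w$ agree except that
\[
a_i(v)=a_i(w)+k\qquad\text{and}\qquad a_j(v)=a_j(w)-k-1.
\]
If $i\leq K$, then $c(v)\leq c(w)$, and so $c(v)\in M^*$ by Theorem~\ref{thm.CL}.

Now let $i>K$. We have
\[
a_i(v)=\#\{q<i\mid w(q)>w(j)\}<a_j(w)\leq K.
\]
Let $c'$ be obtained from $c(v)$ by adding one to the entry $a_j(v)$. Then $c'$ lies in $[0,K]^N$ and has the same degree as $c(w)$, and either $c'=c(w)$ or $c'\prec c(w)$. Hence $c'\in M^*$. Theorem~\ref{thm.CL} again gives $c(v)\in M^*$.
\end{proof}

To apply this to a Young lattice, we combine the lattice with a factor $[p]!$.

\begin{lem}\label{lem.block}
Let $\Gamma=\prod_{q=1}^p[0,\rho+q-1]$. There is an order-preserving map $\phi:\Gamma\to L(p,\rho)$ such that $\sum_{\phi(c)=\kappa}t^{|c|}=t^{|\kappa|}[p]!$ for every $\kappa$.
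\end{lem}

\begin{proof}
The vectors $(0^\rho,c)$ with $c\in\Gamma$ are the codes of the permutations in $S_{\rho+p}$ that increase on the first $\rho$ positions. These permutations are exactly the products $u_\kappa y$, where $\kappa\in L(p,\rho)$ and $y$ permutes the last $p$ letters. The factorization is unique and lengths add. Set $\phi(c)=\kappa$. This map preserves order because componentwise order on codes implies Bruhat order, and projection to minimal coset representatives preserves Bruhat order.
\end{proof}

The entries of $\Gamma$ reach $\rho+p-1$, so Proposition~\ref{prop.compress} only handles blocks with $\rho+p-1\leq K$.

\subsection{Attaching a block}

The second construction uses up the stability of an ideal in order to attach a new block. The new block then supplies stability of its own, on the opposite side and at the opposite end.

\begin{prop}\label{prop.attach}
Let $\rho\leq m$ and $p\geq1$. Suppose that for each $\kappa\in L(p,\rho)$ we have a $\rho$-stable Bruhat ideal $I_\kappa\subseteq S_m$, and that $I_{\kappa}\subseteq I_{\kappa'}$ whenever $\kappa'\leq\kappa$. Then there is a $p$-stable Bruhat ideal $I\subseteq S_{m+p}$ with
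\[
I(t)=[p]!\sum_{\kappa\in L(p,\rho)}t^{|\kappa|}I_\kappa(t).
\]
The construction is monotone: enlarging the ideals $I_\kappa$ enlarges $I$.
\end{prop}

\begin{proof}
Let $U\subseteq S_m$ be the group of permutations of $m-\rho+1,\ldots,m$, and let $V\subseteq S_{m+p}$ be the group of permutations of $m+1,\ldots,m+p$. Put
\[
\widetilde I_\kappa=\{w_0x^{-1}w_0\mid x\in I_\kappa\},
\]
where $w_0$ is the longest element of $S_m$. This is a Bruhat ideal with $\widetilde I_\kappa(t)=I_\kappa(t)$ and $U\widetilde I_\kappa=\widetilde I_\kappa$. Define
\[
\widetilde I=\{u_\kappa xy\mid \kappa\in L(p,\rho),\ x\in\widetilde I_\kappa,\ y\in V\}\subseteq S_{m+p}.
\]
These are parabolic factorizations, so $\widetilde I(t)$ is the required polynomial. Clearly $\widetilde IV=\widetilde I$.

We claim that $\widetilde I$ is a Bruhat ideal. Let $v\leq u_\kappa xy\in\widetilde I$. By the subword property, $v=u'x'y'$ with $u'\leq u_\kappa$, $x'\leq x$ and $y'\leq y$. Factor $u'=u_{\kappa'}x''y''$ with $x''\in S_m$ and $y''\in V$. Since $u_{\kappa'}\leq u'\leq u_\kappa$, we have $\kappa'\leq\kappa$. Both $u'$ and $u_{\kappa'}$ fix $1,\ldots,m-\rho$ because $u_\kappa$ does. Therefore $x''\in U$, and
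\[
x''x'\in U\widetilde I_\kappa=\widetilde I_\kappa\subseteq\widetilde I_{\kappa'}.
\]
As $V$ commutes with $S_m$, we get $v=u_{\kappa'}(x''x')(y''y')\in\widetilde I$.

Finally let $I$ be the conjugate of $\widetilde I$ by the longest element of $S_{m+p}$. This conjugation carries $V$ to $S_p$, so $I$ is $p$-stable. Each step preserves inclusions.
\end{proof}

\subsection{The main construction}

\begin{thm}\label{thm.construction}
Let $\rho\geq0$ and $K\geq\max(\rho,1)$, let $p_1,\ldots,p_s$ be positive integers, and let $\Y$ be an ideal of $\prod_{i=1}^sL(p_i,\rho)$. Call an index $i$ \textbf{small} if $\rho+p_i-1\leq K$ and \textbf{large} if $p_i\geq\rho$. Suppose that either
\begin{enumerate}
\item at most one index is neither small nor large, or
\item at most two indices are not large.
\end{enumerate}
Then there is a Bruhat ideal $I\subseteq S_{K+p_1+\cdots+p_s}$ with
\[
I(t)=[K]!\,[p_1]!\cdots[p_s]!\,\Y(t).
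\]
\end{thm}

\begin{proof}
The case $s=0$ is trivial, so let $s\geq1$. For $0\leq j\leq s$ and $\tau\in\prod_{i>j}L(p_i,\rho)$ put
\[
\Y_\tau=\Big\{\sigma\in\prod_{i\leq j}L(p_i,\rho)\ \Big|\ (\sigma,\tau)\in\Y\Big\}.
\]
This is an ideal, and it weakly shrinks as $\tau$ increases. By a \emph{family at stage $j$} we mean Bruhat ideals $I_\tau\subseteq S_{K+p_1+\cdots+p_j}$ that weakly shrink as $\tau$ increases and satisfy
\[
I_\tau(t)=[K]!\,[p_1]!\cdots[p_j]!\,\Y_\tau(t).
\]
We want a family at stage $s$.

Suppose that we have a family of $\rho$-stable ideals at stage $j<s$. For each $\tau\in\prod_{i>j+1}L(p_i,\rho)$, apply Proposition~\ref{prop.attach} to the ideals $I_{(\kappa,\tau)}$ with $\kappa\in L(p_{j+1},\rho)$. By monotonicity the results form a family at stage $j+1$. They are $p_{j+1}$-stable, and hence $\rho$-stable if $j+1$ is large. It is therefore enough to order the indices and find a $\rho$-stable family at some stage $j$ such that every index $i$ with $j<i<s$ is large.

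In case (1), list the small indices first, as $1,\ldots,j$. Put the index that is neither small nor large last, if there is one. Let $M_\tau$ be the preimage of $\Y_\tau$ under the product of the maps of Lemma~\ref{lem.block} for $p_1,\ldots,p_j$. Since these indices are small, $M_\tau$ is an ideal of $[0,K]^{p_1+\cdots+p_j}$. It satisfies $M_\tau(t)=[p_1]!\cdots[p_j]!\,\Y_\tau(t)$. By Proposition~\ref{prop.compress}, the ideals $I_{M_\tau}$ form a $K$-stable family at stage $j$.

In case (2), order the indices so that all except possibly $1$ and $s$ are large. The sets
\[
I_\tau=\bigcup_{\kappa\in\Y_\tau}u_\kappa(S_K\times S_{p_1})\subseteq S_{K+p_1}
\]
are preimages of ideals of $L(p_1,K)$ under an order-preserving projection. They form a $K$-stable family at stage $1$.

Since $K\geq\rho$, the family is $\rho$-stable in both cases.
\end{proof}

\section{Application: parabolics with a large block}\label{sec.large}

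We now return to Hessenberg varieties. The following theorem is slightly stronger than parts (1) and (2) of Theorem~\ref{ThmA}.

\begin{thm}\label{thm.large}
Let $\lambda$ have $r$ rows and let $\mu_1\geq\cdots\geq\mu_l$ be the block sizes of $\fp_J$. Suppose that $\mu_1\geq r-1$ and that either
\begin{enumerate}
\item at most one index $i$ satisfies $\mu_1-r+2<\mu_i<r-1$, or
\item at most two indices $i$ satisfy $\mu_i<r-1$.
\end{enumerate}
Then $\PP(\B(X,\fp_J),t)=I(t)$ for a Bruhat ideal $I\subseteq S_n$. In particular this holds whenever $\mu_1\geq2r-4$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop.known}(3) we may assume that the blocks occur in decreasing order. Apply Theorem~\ref{thm.construction} with $\rho=r-1$, $K=\mu_1$ and $p_i=\mu_{i+1}$, taking $\Y$ to be the ideal of Corollary~\ref{cor.young}. By Proposition~\ref{prop.known}(2), the resulting ideal has the required polynomial.

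Now suppose that $\mu_1\geq2r-4$. Then $\mu_1\geq r-1$, since $2r-4\geq r-1$ for $r\geq3$ and $\mu_1\geq1$ always. Also $\mu_1-r+2\geq r-2$, so no index satisfies the inequalities in (1).
\end{proof}

For $r\geq3$, there is a block of size at least $2r-4$ as soon as $J$ contains $2r-5$ consecutive simple roots. Dividing the simple roots into disjoint runs of this length shows that the proportion of subsets $J$ not covered by Theorem~\ref{thm.large} is at most
\[
\left(1-2^{5-2r}\right)^{\lfloor (n-1)/(2r-5)\rfloor}.
\]

For maximal parabolics no condition on $r$ is needed, and the union used in \cite{PT2} already works. This is part (3) of Theorem~\ref{ThmA}.

\begin{prop}\label{prop.maximal}
If $\fp_J$ has two blocks, then for every $\lambda$ there is a Bruhat ideal $I\subseteq S_n$ with $\PP(\B(X,\fp_J),t)=I(t)$.
\end{prop}

\begin{proof}
Each $a\in A_\lambda^\mu$ is a code, so $a_{\mu_1+1}\leq\mu_1$. Hence the ideal $\Y$ of Corollary~\ref{cor.young} is an ideal of $L(\mu_2,\mu_1)$. Take $I=\bigcup_{\kappa\in\Y}u_\kappa(S_{\mu_1}\times S_{\mu_2})$.
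\end{proof}

The construction also gives a stable form of the conjecture for all parabolics. The stabilizing factor depends only on the number of rows.

\begin{cor}
Let $\lambda$ have $r\geq3$ rows and let $J$ be arbitrary. The product of $\B(X,\fp_J)$ with the variety of complete flags in $\C^{2r-4}$ has the Betti numbers of a union of Schubert varieties in the variety of complete flags in $\C^{n+2r-4}$.
\end{cor}

\begin{proof}
Regard $A_\lambda^\mu$ as an ideal of $\prod_{i=1}^lL(\mu_i,r-1)$ and apply Theorem~\ref{thm.construction} with $\rho=r-1$ and $K=2r-4$. Every index is small or large.
\end{proof}

\section{Application: hooks and arbitrary parabolics}\label{sec.hook}

In Section~\ref{sec.large} the factor $[K]!$ came from a block of the parabolic. For the hook $(n-k,1^k)$ it can instead come from the $k$ rows of length one. We show that the Poincar\'e polynomial is divisible by $[k]!$, and that the quotient counts an ideal with small entries.

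\subsection{A recursion}

Fix a composition $\mu$ of $n$. For $1\leq R\leq n$, intersect the blocks of $\mu$ with $\{1,\ldots,R\}$ to get a composition of $R$, and let $i(R)$ be its last part. For $0\leq k\leq R$, let $H(R,k)$ be the Poincar\'e polynomial of the parabolic Hessenberg variety with this composition and Jordan type $(R-k,1^k)$. When $k=R$ this type means $(1^R)$, so $H(R,R)=[R]!$. Set $H(0,0)=1$ and
\[
Q(R,k)=H(R,k)/[k]!,
\]
with $Q(R,k)=0$ for $k<0$.

\begin{lem}\label{lem.recursion}
Let $0\leq k<R$ and $i=i(R)$. Then
\begin{align}
H(R,k)&=[i]\,H(R-1,k)+t^i\,\frac{[k]!}{[k-i]!}\,H(R-i,k-i),\label{eq.H}\\
Q(R,k)&=[i]\,Q(R-1,k)+t^i\,Q(R-i,k-i),\label{eq.Q}
\end{align}
where the second terms are zero if $k<i$.
\end{lem}

\begin{proof}
We use Proposition~\ref{prop.known}(2) and Definition~\ref{def.A}. If $a_R=0$, the shape becomes $(R-1-k,1^k)$ and the last block loses one position. These vectors contribute $[i]\,H(R-1,k)$.

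If $a_R>0$, all $i$ entries of the last block are positive, and each of them removes a row of length one below the first row. The condition on these entries is
\[
k-i+1\geq a_{R-i+1}\geq\cdots\geq a_R\geq1.
\]
There are no solutions if $k<i$. Otherwise their generating function is $t^i[k]!/([i]!\,[k-i]!)$, and the remaining shape is $(R-k,1^{k-i})$. Multiplying by the factor $[i]!$ for the last block gives the second term of \eqref{eq.H}. Dividing by $[k]!$ gives \eqref{eq.Q}.
\end{proof}

Since $Q(R,R)=1$, every $Q(R,k)$ is a polynomial with nonnegative integer coefficients.

\subsection{Bounding the entries}

Call $F$ an \textbf{$(N,K)$-polynomial} if $F=M(t)$ for an ideal $M$ of $[0,K]^N$.

\begin{lem}\label{lem.slices}
If $k\leq K$ and $F_0\geq F_1\geq\cdots\geq F_k$ are $(N,K)$-polynomials, then $\sum_{c=0}^kt^cF_c$ is an $(N+1,K)$-polynomial.
\end{lem}

\begin{proof}
Write $F_c=M_c(t)$. By Theorem~\ref{thm.CL} and \eqref{eq.nested}, the sets $M_0^*\supseteq\cdots\supseteq M_k^*$ are nested ideals. So $\bigcup_c M_c^*\times\{c\}$ is an ideal.
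\end{proof}

\begin{prop}\label{prop.hook}
Suppose that every part of $\mu$ is at most $K+1$. Then $Q(R,k)$ is an $(R-k,K)$-polynomial for $0\leq k\leq\min(R,K)$.
\end{prop}

\begin{proof}
The case $k=R$ is trivial. We prove the following two statements, for all $0\leq k\leq\min(R-1,K)$, by induction on $R$.
\begin{enumerate}
\item[(a)] $Q(R-1,k)\leq Q(R,k+1)$.
\item[(b)] $Q(R,k)=\sum_{c=0}^kt^cF_c$, where the $F_c$ are $(R-k-1,K)$-polynomials and $Q(R,k+1)\geq F_0\geq\cdots\geq F_k$.
\end{enumerate}
By Lemma~\ref{lem.slices}, statement (b) implies the proposition for the pair $(R,k)$. It also implies
\begin{equation}\label{eq.link}
Q(R,k)\leq Q(R,k+1)+t\,Q(R,k).
\end{equation}
Assume (a) and (b) for all smaller values of $R$, and put $i=i(R)$.

We first prove (a). If $k=R-1$, both sides are $1$. Otherwise put $E=Q(R-i,k+1-i)$. We have
\begin{align*}
Q(R,k+1)&=[i]\,Q(R-1,k+1)+t^iE,\\
Q(R-1,k)&=[i-1]\,Q(R-2,k)+t^{i-1}E.
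\end{align*}
The first equation is \eqref{eq.Q}. The second is \eqref{eq.Q} when $i\geq2$, since then $i(R-1)=i-1$, and it is trivial when $i=1$. By induction $Q(R-2,k)\leq Q(R-1,k+1)$. So it suffices to show that
\[
E\leq Q(R-1,k+1)+tE.
\]
This is clear if $k+1<i$, since then $E=0$. If $k+1\geq i$, then \eqref{eq.link} gives $E\leq Q(R-i,k+2-i)+tE$. Applying (a) $i-1$ times gives $Q(R-i,k+2-i)\leq Q(R-1,k+1)$, as required.

To prove (b), suppose first that $k\geq i-1$. Set
\[
F_0=\cdots=F_{i-1}=Q(R-1,k).
\]
This is an $(R-k-1,K)$-polynomial by induction, and it is at most $Q(R,k+1)$ by (a). If $k\geq i$, let $F_i,\ldots,F_k$ be the polynomials that (b) provides for $Q(R-i,k-i)$. They are also $(R-k-1,K)$-polynomials, and repeated use of (a) gives
\[
F_i\leq Q(R-i,k-i+1)\leq Q(R-1,k)=F_{i-1}.
\]
Equation \eqref{eq.Q} shows that $\sum_ct^cF_c=Q(R,k)$.

Suppose instead that $k\leq i-2$. Then $k+1<R$, and \eqref{eq.Q} reads
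\[
Q(R,k)=[i]\,Q(R-1,k),\qquad Q(R,k+1)=[i]\,Q(R-1,k+1).
\]
Take the polynomials $F'_c$ that (b) provides for $Q(R-1,k)$, and set $F_c=[i]F'_c$. Since $i-1\leq K$, these are $(R-k-1,K)$-polynomials by Lemma~\ref{lem.slices}. The required identity and inequalities follow on multiplying those for the $F'_c$ by $[i]$.
\end{proof}

We can now complete the proof of Theorem~\ref{ThmA}.

\begin{thm}\label{thm.hook}
If $\lambda=(n-k,1^k)$, then for every $J$ there is a Bruhat ideal $I\subseteq S_n$ with $\PP(\B(X,\fp_J),t)=I(t)$.
\end{thm}

\begin{proof}
The case $k=0$ is covered by Theorem~\ref{thm.large}, so let $k\geq1$. We may assume that $\mu_1\geq\cdots\geq\mu_l$. If $\mu_1\leq k$, then $Q(n,k)$ is an $(n-k,k)$-polynomial by Proposition~\ref{prop.hook}. Proposition~\ref{prop.compress} gives a Bruhat ideal in $S_n$ with polynomial $[k]!\,Q(n,k)=H(n,k)$.

Suppose that $\mu_1>k$. Let $\overline H$ and $\overline Q$ be the polynomials attached to the composition $(k,\mu_2,\ldots,\mu_l)$. For $0\leq s\leq n-\mu_1$ and $0\leq j\leq k$ we have
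\[
H(\mu_1+s,j)/[\mu_1]!=\overline H(k+s,j)/[k]!.
\]
Indeed both sides are $1$ when $s=0$, since a parabolic with one block gives the whole flag variety. For $s>0$ they satisfy the same recursion \eqref{eq.H}, in which $i\leq s$. Thus
\[
H(n,k)=[\mu_1]!\;\overline Q(n-\mu_1+k,k).
\]
The second factor is an $(n-\mu_1,\mu_1)$-polynomial by Proposition~\ref{prop.hook}. Now apply Proposition~\ref{prop.compress} with $K=\mu_1$.
\end{proof}

\begin{example}
Let $\lambda=(3,1,1,1)$ and $\mu=(2,2,2)$. Equation \eqref{eq.Q} gives $Q(5,3)=1+2t+3t^2+4t^3+2t^4$ and $Q(4,1)=(1+t)^3$. Hence
\[
\PP(\B(X,\fp_J),t)=[3]!\,Q(6,3)=[3]!\,(1+3t+6t^2+10t^3+9t^4+3t^5).
\]
The Bruhat ideal consists of the $w\in S_6$ for which $(a_4,a_5,a_6)$ is one of the following elements of $[0,3]^3$: any element of degree at most three, one of the first nine of degree four, or one of the first three of degree five.
\end{example}

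\section{No union of Schubert varieties serves all parabolics}\label{sec.uniform}

The ideals constructed above depend on $J$. We now show that this cannot be avoided. The obstruction is the relation $s_is_{i+2}\leq s_is_{i+1}s_{i+2}$, which also caused the failure in Example~\ref{ex.failure}.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Suppose that $Z$ exists, and let $I$ be its Bruhat ideal. The cells of $\pi_J(Z)$ are indexed by the minimal coset representatives that lie in $I$. Cancelling the factors $[\mu_i]!$ in Proposition~\ref{prop.known}(2), we find that for every $D\subseteq\{1,\ldots,n-1\}$ the sets $\{w\in I\mid\Des(w)\subseteq D\}$ and $\{a\in A_\lambda\mid\Asc(a)\subseteq D\}$ have the same generating function. By inclusion--exclusion,
\begin{equation}\label{eq.descents}
\sum_{w\in I,\ \Des(w)=D}t^{\ell(w)}=\sum_{a\in A_\lambda,\ \Asc(a)=D}t^{|a|}.
\end{equation}
Put $N=n-\lambda_1$ and $\nu=(\lambda_2,\lambda_3,\ldots)$. Then $\nu$ is a partition of $N$ with at least three rows, and $4N\leq n$.

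By Lemma~\ref{lem.elementary}(1), no element of $A_\lambda$ has more than $N$ ascents. So no element of $I$ has more than $N$ descents. Call $\{i\mid s_i\leq w\}$ the support of $w$. If $w\in I$, its support cannot contain $N+1$ pairwise nonadjacent indices, because the product of the corresponding commuting reflections would lie in $I$ and have $N+1$ descents.

Now fix $D=\{3,7,\ldots,4N-1\}$. We first compute the right side of \eqref{eq.descents}. By Lemma~\ref{lem.elementary}(1), an element $a\in A_\lambda$ has ascent set $D$ exactly when its nonzero entries are $a_4,a_8,\ldots,a_{4N}$. Run the recursion of Definition~\ref{def.A} on a vector whose nonzero entries are in these positions. When $q$ boxes remain, at most $q/4$ of them lie outside the original first row, so that row stays the longest. The zero entries therefore act on the first row and the nonzero entries act on $\nu$. Thus the vector is in $A_\lambda$ if and only if $(a_4-1,\ldots,a_{4N}-1)\in A_\nu$. By Lemma~\ref{lem.elementary}(2), the set $A_\nu$ contains all codes of degree at most two. So the right side of \eqref{eq.descents} is
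\begin{equation}\label{eq.count}
t^NA_\nu(t)=t^N+(N-1)t^{N+1}+\left(\binom{N-1}{2}+N-2\right)t^{N+2}+\cdots.
\end{equation}

Next let $w\in I$ have descent set $D$ and length at most $N+2$. Its support consists of $D$ and at most two further indices. Write $w$ as a product of commuting factors, one for each maximal interval of the support. Each factor has a descent, which is a descent of $w$. No interval contains two elements of $D$, since that would require three further indices. Hence $w=\prod_{d\in D}v_d$, where $v_d$ has the single descent $d$ and lengths add.

Suppose that some $v_d$ has length three. It is the Grassmannian permutation of a partition of $3$, so its support consists of three consecutive indices. The two outer indices and the elements of $D\setminus\{d\}$ are then $N+1$ pairwise nonadjacent indices in the support of $w$, which is impossible.

So if $\ell(w)=N+2$, exactly two of the factors have length two. Replacing either of these factors $v_d$ by $s_d$ gives an element of $I$ with descent set $D$ and length $N+1$. The two elements so obtained are distinct, and together they determine $w$. By \eqref{eq.descents} and \eqref{eq.count}, there are $N-1$ elements of $I$ with descent set $D$ and length $N+1$. Hence there are at most $\binom{N-1}2$ of length $N+2$. Since $N\geq3$, this contradicts \eqref{eq.count}.
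\end{proof}

Theorem~\ref{ThmB} concerns all $J$ at once and gives no obstruction for a single $J$. The ideals of Theorems~\ref{thm.large} and~\ref{thm.hook} need not be unions of cosets of $S_{\mu_1}\times\cdots\times S_{\mu_l}$, so our methods do not answer the following question.

\begin{question}
For arbitrary $\lambda$ and $J$, does the Steinberg variety $\pi_J(\B^X)$ have the Betti numbers of a union of Schubert varieties in $G/P_J$?
\end{question}

The answer is yes for at most three rows or two columns \cite[Corollary 5.10]{PT2}, and for Grassmannians by the proof of Proposition~\ref{prop.maximal}. A positive answer in general would prove the conjecture for all parabolic Hessenberg varieties.

\begin{thebibliography}{PT2}

\bibitem[AC]{AC} H.~Abe and P.~Crooks, \emph{Hessenberg varieties for the minimal nilpotent orbit}, arXiv:1510.02436.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

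\bibitem[BE]{BE} A.~Bj\"orner and T.~Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem[BS]{BS} D.~Bolognini and P.~Sentinelli, \emph{The Lehmer complex of a Bruhat interval}, arXiv:2501.03037.

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem[CL]{CL} G.~F.~Clements and B.~Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combinatorial Theory \textbf{7} (1969), 230--238.

\bibitem[GP]{GP} A.~M.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[HT]{HT} M.~Harada and J.~Tymoczko, \emph{Poset pinball, GKM-compatible subspaces, and Hessenberg varieties}, arXiv:1007.2750.

\bibitem[M]{M} A.~Mbirika, \emph{A Hessenberg generalization of the Garsia--Procesi basis for the cohomology ring of Springer varieties}, Electron. J. Combin. \textbf{17} (2010), Research Paper 153.

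\bibitem[PT1]{PT1} M.~Precup and J.~Tymoczko, \emph{Springer fibers and Schubert points}, arXiv:1701.03502.

\bibitem[PT2]{PT2} M.~Precup and J.~Tymoczko, \emph{Hessenberg varieties of parabolic type}, arXiv:1701.04140.

\end{thebibliography}

\end{document}
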